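# Regularity and modules of the exceptional W-superalgebras of $\mathfrak{osp}(1|2n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig, Frohlich and Kanade proved that $L_k(\mathfrak{osp}(1|2))$ is regular for positive integers $k$, and found its simple modules and fusion rules. We extend the regularity theorem to every rank and every admissible level: the W-superalgebra $W_k(\mathfrak{osp}(1|2n),f)$ is lisse and regular when $f$ lies in the nilpotent orbit attached to $k$. For principal $f$ this proves a conjecture of Creutzig and Linshaw. Outside one boundary family of levels, we also classify the simple modules and compute the untwisted fusion rules in terms of W-algebras of $\mathfrak{sp}_{2n}$. The main tool is a comparison, valid for every basic Lie superalgebra, of Drinfeld–Sokolov reduction with reduction by the even subalgebra.

## 1. Introduction

Modules of superalgebras are $\mathbb Z_2$-graded, and *twisted* means twisted by the parity automorphism. *Lisse* means $C_2$-cofinite. We call a vertex operator superalgebra *regular* if every weak module, untwisted or twisted, is a direct sum of simple ordinary modules.

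### 1.1. Previous results

Creutzig, Frohlich and Kanade [CFK] decomposed $L_k(\mathfrak{osp}(1|2))$ over $L_k(\mathfrak{sl}_2)\otimes\mathrm{Vir}$. For $k\in\mathbb Z_{>0}$ they deduced regularity, the list of simple modules and the fusion rules. The best later results that I know are the following.

* Creutzig and Linshaw [CL] proved that $L_k(\mathfrak{osp}(1|2n))$ is lisse and rational for all $n,k\in\mathbb Z_{>0}$.
* At admissible levels, Gorelik and Serganova [GS] proved semisimplicity of category $\mathcal O$. Creutzig, Genra and Linshaw [CGL] extended the decomposition to all $n$ and determined the tensor category of ordinary modules. Irrational levels are treated in [CMY].
* At a non-integral admissible level the affine algebra is not lisse. For a simple *Lie algebra*, the lisse and rational algebra attached to such a level is the exceptional W-algebra. This is the Kac–Wakimoto–Arakawa conjecture, proved in [A2, A3, AvE2, M].
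* For $\mathfrak{osp}(1|2)$, the corresponding algebras are the Neveu–Schwarz minimal models, which are rational [Ad]. For $\mathfrak{osp}(1|2n)$ and principal $f$, the analogous statement is Conjecture 1.1 of [CL]. That paper proves it for three families, with $p\in\{2n-1,2n,2n+1\}$ in the notation below, and obtains some further cases from [M]. Other families of rational orthosymplectic W-superalgebras appear in [CKL].

To my knowledge, neither that conjecture nor its analogue for general orbits has been proved before.

### 1.2. Notation

Let $\mathfrak g=\mathfrak{osp}(1|2n)$, so that $\mathfrak g_{\bar0}=\mathfrak{sp}_{2n}$ and $\mathfrak g_{\bar1}=\mathbb C^{2n}$. Long roots have squared length $2$. Write
$$k+n+\tfrac12=\frac p{2q},\qquad p,q\in\mathbb Z_{>0}\text{ coprime}.$$
We are in the *odd case* if $p$ and $q$ are both odd, and in the *mixed case* otherwise. The level $k$ is admissible exactly when $p\ge 2n+1$ in the odd case, or $p\ge2n-1$ in the mixed case [CGL].

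Such a level is also admissible for $\mathfrak{sp}_{2n}$. The associated variety of $L_k(\mathfrak{sp}_{2n})$ is the closure of a nilpotent orbit $\mathbb O_k$ [A2]. This orbit is zero for $k\in\mathbb Z_{\ge0}$. It is principal exactly when $q$ satisfies the same inequality as $p$.

We write $H_f$ for Drinfeld–Sokolov reduction with respect to the Dynkin grading. We write $W_k(\mathfrak g,f)$ for the simple quotient of $W^k(\mathfrak g,f)=H_f(V^k(\mathfrak g))$.

Let $\lambda\in\mathbb Z^n$ denote a dominant weight of $\mathfrak{sp}_{2n}$, and $\mu\in\mathbb Z^n\cup(\mathbb Z+\frac12)^n$ a dominant weight of $\mathfrak{so}_{2n+1}$. Put $|\lambda|=\sum\lambda_i$ and $s(\mu)=(-1)^{2\mu_1}$. For $m\in\{p,q\}$, the table defines an integer $u$, sets $P$ and $\Lambda_m$, and involutions $\sigma$ of these sets. Second coordinates are read as $0$ when $n=1$.

| | odd case | mixed case |
|---|---|---|
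| $u$ | $(p+q)/2$ | $p+q$ |
| $\lambda\in P$ | $\lambda_1\le u-n-1$ | $\lambda_1+\lambda_2\le u-2n$ |
| $\mu\in\Lambda_m$ | $2\mu_1\le m-2n$ | $\mu_1+\mu_2\le m-2n+1$ |
| $\sigma\lambda$ | $(u-n-1-\lambda_{n+1-i})_i$ | $(u-2n-\lambda_1,\lambda_2,\dots,\lambda_n)$ |
| $\sigma\mu$ | $(\frac m2-n-\mu_{n+1-i})_i$ | $(m-2n+1-\mu_1,\mu_2,\dots,\mu_n)$ |

If $\Lambda_m\neq\emptyset$, let $\mathbf W_m$ be the simple principal W-algebra of $\mathfrak{sp}_{2n}$ at level $-(n+1)+\frac{p+q}{2m}$. Its simple modules are denoted $\mathbf L_m(\lambda,\mu)$, with $(\lambda,\mu)\in P\times\Lambda_m$.

Let $\rho=(n,\dots,1)$ and $\rho^\vee=(n-\frac12,\dots,\frac12)$. Let $\widehat W_m$ be generated by the Weyl group and the reflection in the wall $2t_1=m$ (odd case) or $t_1+t_2=m$ (mixed case). Define the Kac–Walton coefficients
$$N_m(\mu,\mu';\mu'')=\sum_{y\in\widehat W_m}\det(y)\,\big[V_\mu\otimes V_{\mu'}:V_{y(\mu''+\rho^\vee)-\rho^\vee}\big].$$
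Here $V_\mu$ is the simple $\mathfrak{so}_{2n+1}$-module, and non-dominant terms are omitted.

### 1.3. New results

**Theorem 1.** *Let $k$ be admissible for $\mathfrak g=\mathfrak{osp}(1|2n)$. Then $H_f(L_k(\mathfrak g))\ne0$ if and only if $f\in\overline{\mathbb O}_k$. For $f\in\mathbb O_k$, the superalgebra $W=W_k(\mathfrak g,f)$ is lisse and regular, and has finitely many simple untwisted and twisted modules.*

The case $f=0$ is the theorem of [CFK] and [CL]. The principal case proves Conjecture 1.1 of [CL], whose pair $(p,p+q)$ is our $(p,q)$.

**Theorem 2.** *Let $k\neq0$ be admissible, $p\ne2n-1$ and $f\in\mathbb O_k$. Put $W_1=W_k(\mathfrak{sp}_{2n},f)$, and let $F$ be the algebra of $\dim[f,\mathfrak g_{\bar1}]$ free fermions.*

*(a) There are nonzero quotients $M_\lambda$ of $H_f(L_k(\lambda))$ such that, over $W_1\otimes\mathbf W_p$,*
$$W\otimes F\cong\bigoplus_{\lambda\in P}M_\lambda\otimes\mathbf L_p(\lambda,0).$$
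*The $W_1$-module $E=M_{(1,0,\dots,0)}$ is simple, and $J=M_{\sigma0}$ satisfies $J\boxtimes J\cong W_1$.*

*(b) Let $\mathcal X$ be the set of simple $W_1$-modules $X$ whose double braiding with $E$ is a scalar $s(X)\in\{\pm1\}$. Up to parity shift, the simple untwisted and twisted $W$-modules $N(X,\nu)$ are parametrized by*
$$(X,\nu)\in\mathcal X\times\Lambda_p\quad\text{modulo}\quad (X,\nu)\sim(J\boxtimes X,\sigma\nu).$$
*The module $N(X,\nu)$ is untwisted exactly when $s(X)=s(\nu)$. In that case*
$$N(X,\nu)\otimes F\cong\bigoplus_{\lambda\in P}(M_\lambda\boxtimes X)\otimes\mathbf L_p(\lambda,\nu).$$

*(c) The untwisted modules have fusion rules*
$$N(X,\nu)\boxtimes N(X',\nu')\cong\bigoplus_{X'',\nu''}[X\boxtimes X':X'']\,N_p(\nu,\nu';\nu'')\,N(X'',\nu'').$$

For principal $f$ everything is explicit.

**Theorem 3.** *In Theorem 2, suppose that $f$ is principal. Then $H_f(L_k(\mathfrak g))$ is simple, $F$ has rank $2n-1$, and*
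$$W\otimes F\cong\bigoplus_{\lambda\in P}\mathbf L_q(\lambda,0)\otimes\mathbf L_p(\lambda,0).$$
*Up to parity shift, the simple modules $N(\mu,\nu)$ are parametrized by $\Lambda_q\times\Lambda_p$ modulo $(\mu,\nu)\sim(\sigma\mu,\sigma\nu)$. The untwisted ones are those with $\mu-\nu\in\mathbb Z^n$, and for these*
$$N(\mu,\nu)\boxtimes N(\mu',\nu')\cong\bigoplus_{\mu'',\nu''}N_q(\mu,\mu';\mu'')\,N_p(\nu,\nu';\nu'')\,N(\mu'',\nu'').$$

The decomposition of [CFK, CGL] is compatible with reduction by $\mathfrak g_{\bar0}$, which we denote $H^{\bar0}_f$. The algebra $W$, however, is defined by reduction by $\mathfrak g$. The next theorem connects the two.

**Theorem 4.** *Let $\mathfrak g$ be any basic Lie superalgebra, $f\in\mathfrak g_{\bar0}$ nilpotent and $k\in\mathbb C$. Let $F$ be the algebra of $\dim[f,\mathfrak g_{\bar1}]$ free fermions. For the quotients $V$ of $V^k(\mathfrak g)$ there are isomorphisms of vertex superalgebras*
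$$H_f^{\bar0}(V)\cong H_f(V)\otimes F,$$
*compatible with quotient maps. They preserve cohomological degree and the weight $\Delta$ defined in §3.2.*

*If $[f,\mathfrak g_{\bar1}]\neq0$, then some $y\in\mathfrak g_{\bar1}$ is a cocycle whose class generates the unit ideal of $H_f^{\bar0}(V)$.*

For $\mathfrak{osp}(1|2)$, the resulting pair of Virasoro algebras inside the Neveu–Schwarz algebra times a fermion is well known; see [BBFLT]. Shu and Xiao [SX] proved an analogue of Theorem 4 for finite W-superalgebras. Step 1 of our proof adapts the idea behind the Urod theorem of [ACF], and Step 2 is a form of the semi-infinite Shapiro lemma. Section 5 combines the induction method of [CFK, CGL] with a mirror-equivalence argument in the spirit of [CKM2].

For general $f$, I do not claim that $H_f(L_k(\mathfrak g))$ itself is simple. The proofs do not need this.

## 2. Results used

Let $k$ be admissible for $\mathfrak{osp}(1|2n)$, and put $L=L_k(\mathfrak{osp}(1|2n))$.

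**(R1)** Ordinary $L_k(\mathfrak{sp}_{2n})$-modules are finite direct sums of the simple modules $L_k(\lambda)$, $\lambda\in P$ [A4]. By [CGL], $L$ is a conformal extension of $L_k(\mathfrak{sp}_{2n})\otimes\mathbf W_p$. For $p\ne2n-1$ we also use the explicit decomposition from [CGL]:
$$L\cong\bigoplus_{\lambda\in P}L_k(\lambda)\otimes\mathbf L_p(\lambda,0).$$
The summand indexed by $\lambda$ has parity $|\lambda|$.

**(R2)** [A2] On the Kazhdan–Lusztig category of graded $\mathfrak{sp}_{2n}[t]$-integrable modules, reduction is concentrated in degree $0$ and is exact. Each $H_f(L_k(\lambda))$ has finite-dimensional weight spaces, with weights bounded below. Moreover, $H_f(L_k(\mathfrak{sp}_{2n}))\ne0$ exactly when $f\in\overline{\mathbb O}_k$.

**(R3)** For $f\in\mathbb O_k$, the $\frac12\mathbb Z_{\geq0}$-graded algebra $W_1=W_k(\mathfrak{sp}_{2n},f)$ is strongly rational [M, Main Theorem 4]. So is its subalgebra $W_1^{\mathbb Z}$ of integral weights; this is how the half-integral case is proved in [M, §6].

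**(R4)** Suppose $\Lambda_m\ne\emptyset$, and write $\frac{p+q}{2m}=\frac uw$, so that $\gcd(u,w)=1$. Then $\mathbf W_m$ is strongly rational. The only identifications among its simple modules are $\mathbf L_m(\lambda,\mu)\cong\mathbf L_m(\sigma\lambda,\sigma\mu)$ [FKW, A3]. With $l=\lambda+\rho$ and $\check l=\mu+\rho^\vee$, the lowest weights are
$$h(\lambda,\mu)=\frac w{4u}(l\cdot l-\rho\cdot\rho)+\frac uw(\check l\cdot\check l-\rho^\vee\!\cdot\rho^\vee)-l\cdot\check l+\rho\cdot\rho^\vee.\tag{1}$$
If $\mathbb O_k$ is principal and $f\in\mathbb O_k$, then $H_f(L_k(\lambda))\cong\mathbf L_q(\lambda,0)$ [A1].

The $S$-matrix is known [FKW, AvE1]. The ratio $S_{(\lambda,\mu),(\lambda',\mu')}/S_{(0,0),(\lambda',\mu')}$ is the product of the finite-dimensional characters $\chi_\lambda$ and $\chi_\mu$, evaluated respectively at
$$\exp2\pi i\big(\check l'-\tfrac w{2u}l'\big)\quad\text{and}\quad\exp2\pi i\big(l'-\tfrac{2u}w\check l'\big).$$
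These ratios are real, so all simple modules are self-dual. Verlinde's formula gives the fusion rules as products of Kac–Walton coefficients; see also [C]. We use the following cases:
$$\begin{aligned}
\mathbf L_m(\lambda,0)\boxtimes\mathbf L_m(0,\mu)&\cong\mathbf L_m(\lambda,\mu),\\
\mathbf L_m(\epsilon_1,0)\boxtimes\mathbf L_m(\lambda,\mu)&\cong\textstyle\bigoplus_{\lambda\pm\epsilon_i\in P}\mathbf L_m(\lambda\pm\epsilon_i,\mu),\\
\mathbf L_m(0,\mu)\boxtimes\mathbf L_m(0,\mu')&\cong\textstyle\bigoplus_{\mu''}N_m(\mu,\mu';\mu'')\,\mathbf L_m(0,\mu'').
\end{aligned}\tag{2}$$
Here $\epsilon_1,\dots,\epsilon_n$ is the standard basis of $\mathbb Z^n$.

**(R5)** The modules over a simple commutative algebra in a braided fusion category form a fusion category [CMSY, §1.1]. No assumption on its dimension is needed.

Let $U$ have a braided fusion category $\mathcal C$ of modules. Let $A$ be a simple vertex operator superalgebra extension of $U\subset A_{\bar0}$ that lies in $\mathcal C$. By [CKM], $A$ is a commutative algebra in $\mathcal C\boxtimes\mathrm{sVec}$, and its module category $\mathcal S$ has these properties:

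* Induction $\operatorname{Ind}=A\boxtimes-$ is monoidal and left adjoint to restriction.
* The untwisted $A$-modules in $\mathcal C$ are the objects of $\mathcal S$ whose action is unchanged by double braiding. Their tensor product is the fusion product.
* The twisted modules are the objects for which double braiding changes the action by the parity automorphism of $A$.

## 3. Proof of Theorem 4

### 3.1. The two complexes

Let $x$ be half the semisimple element of an $\mathfrak{sl}_2$-triple containing $f$. Let $\mathfrak g=\bigoplus\mathfrak g_j$ be the grading by $\operatorname{ad}x$. Put
$$\mathfrak n=\mathfrak g_{>0},\qquad\mathfrak a=\mathfrak n_{\bar0},\qquad\mathfrak u=\mathfrak n_{\bar1},\qquad\chi=(f|\cdot),\qquad\langle z,z'\rangle=\chi([z,z']).$$
Choose a homogeneous basis $e_\alpha\in\mathfrak g_{j_\alpha}$ of $\mathfrak n$, with structure constants $c_{\alpha\beta}^\gamma$. Latin indices $i,l$ label its odd members.

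The ghost algebra $\mathrm{Gh}(\mathfrak n)$ has generators $\varphi_\alpha,\varphi^\alpha$ of ghost numbers $-1,1$ and of parity opposite to $e_\alpha$. The algebra $\Phi(\mathfrak g_{1/2})$ has generators $\Phi_z$ of the same parity as $z$, with $[\Phi_z{}_\lambda\Phi_{z'}]=\langle z,z'\rangle$. Set $\Phi_z=0$ for $z\in\mathfrak g_{\ge1}$.

A *current* in a vertex superalgebra $B$ is an even linear map $\eta:\mathfrak n\to B$ with $[\eta(z)_\lambda\eta(z')]=\eta([z,z'])$. It defines the odd element
$$Q(\eta)=\sum_\alpha(-1)^{|\alpha|}\eta(e_\alpha)\varphi^\alpha-\frac12\sum_{\alpha,\beta,\gamma}(-1)^{|\alpha||\gamma|}c_{\alpha\beta}^\gamma\,\varphi_\gamma\varphi^\alpha\varphi^\beta$$
of $B\otimes\mathrm{Gh}(\mathfrak n)$, and $[Q(\eta)_\lambda Q(\eta)]=0$ [KRW]. All products are normally ordered.

By definition, $H_f(V)$ is the cohomology of $Q_{(0)}$ on
$$C=V\otimes\Phi(\mathfrak g_{1/2})\otimes\mathrm{Gh}(\mathfrak n),\qquad Q=Q(\eta),\qquad\eta(z)=z+\chi(z)+\Phi_z.$$
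Replacing $\mathfrak n$ by $\mathfrak a$ gives the complex $C_0=V\otimes\Phi(\mathfrak a_{1/2})\otimes\mathrm{Gh}(\mathfrak a)$, with BRST element $Q_0$ and cohomology $H^{\bar0}_f(V)$.

We work with $V=V^k(\mathfrak g)$ until the end of the proof.

### 3.2. A third differential

Let $\mathcal B$ be the free fermion algebra with odd generators $b_i,c^i$ and $[b_i{}_\lambda c^l]=\delta_{il}$. For $j_i=\frac12$ put
$$\Phi_{e_i}=b_i+\tfrac12\sum_l\langle e_i,e_l\rangle c^l,\qquad\Psi_i=b_i-\tfrac12\sum_l\langle e_i,e_l\rangle c^l.$$
These two families supercommute. Their brackets are given by the nondegenerate forms $\langle\,,\rangle$ and $-\langle\,,\rangle$ respectively. Hence $\mathcal B=\Phi(\mathfrak u_{1/2})\otimes F$, where $F$ is generated by the $\Psi_i$ and by the $b_i,c^i$ with $j_i\ge1$. By $\mathfrak{sl}_2$-theory, $F$ has rank
$$2\dim\mathfrak u-\dim\mathfrak u_{1/2}=\dim[f,\mathfrak g_{\bar1}].$$
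We obtain one vertex superalgebra with two descriptions:
$$D=C\otimes F=C_0\otimes G,\qquad G=\mathrm{Gh}(\mathfrak u)\otimes\mathcal B.$$

Define two weight gradings on $D$ by the following table. For both, $\partial$ has weight $1$, and $a_{(r)}b$ has weight $\operatorname{wt}a+\operatorname{wt}b-r-1$.

| | $a\in\mathfrak g_j$ | $\Phi_z,\ z\in\mathfrak a_{1/2}$ | $\varphi_\alpha$ | $\varphi^\alpha$ | $b_i$ | $c^i$ |
|---|---|---|---|---|---|---|
| $\Delta$ | $1-j$ | $\frac12$ | $1-j_\alpha$ | $j_\alpha$ | $1-j_i$ | $j_i$ |
| $\Delta'$ | $1$ | $\frac12$ | $1$ | $0$ | $1$ | $0$ |

We also use two additive gradings, which vanish on generators not mentioned.

* The *$c$-degree* of $c^i$ is $1$, and that of $b_i$ is $-1$.
* For $j_i\ge1$, the *charge* of $b_i$ is $2j_i$, and that of $c^i$ is $-2j_i$.

The Lie superalgebra $\mathfrak n$ acts by derivations on the coinduced algebra $\operatorname{Hom}_{U(\mathfrak a)}(U(\mathfrak n),\mathbb C)$. By supersymmetrization, this is the exterior algebra on coordinates $c^i$ dual to the $e_i$. Thus $z\in\mathfrak g_j$, $j>0$, acts by a vector field $\sum_i g_z^i(c)\,\partial/\partial c^i$. After fixing the sign of the coordinates:

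* $g_z^i$ is homogeneous of $\Delta$-weight $j_i-j$;
* $g^i_{e_l}(0)=\delta_{il}$, and $g_z^i(0)=0$ for $z\in\mathfrak a$.

In particular, $g_z^i$ involves only the $c^l$ with $j_l<j_i$.

Put $\xi_z=\sum_i g_z^i(c)b_i\in\mathcal B$. A double contraction between $g_z^ib_i$ and $g_{z'}^lb_l$ would require $j_l<j_i<j_l$. Wick's theorem therefore shows that $\xi$ is a current.

Let $\xi'_z$ be the part of $\xi_z$ with $j_i\ge1$. Then $\xi_{e_i}-\xi'_{e_i}=b_i$ if $j_i=\frac12$, and $\xi=\xi'$ on all other basis vectors. Define $\eta'=\eta+\xi'$. Explicitly,
$$\eta'(z)=\begin{cases}z+\chi(z)+\Phi_z+\xi_z,&z\in\mathfrak a,\\ z+\xi_z+\frac12\sum_l\langle z,e_l\rangle c^l,&z\in\mathfrak u.\end{cases}$$
The last summand contributes to $[\eta'(z)_\lambda\eta'(z')]$ only for $z,z'\in\mathfrak u_{1/2}$. Its total contribution is then $\langle z,z'\rangle=\chi([z,z'])$. For $z,z'\in\mathfrak a_{1/2}$, the same constant comes from the $\Phi$'s. So $\eta'$ is a current.

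Put
$$Q'=Q(\eta')=Q+R,\qquad R=\sum_\alpha(-1)^{|\alpha|}\xi'_{e_\alpha}\varphi^\alpha.$$
Every term of $Q'$ has $\Delta=1$ and $\Delta'\le1$. Every term of $R$ has positive charge, because a monomial of $g_z^ib_i$ with $z\in\mathfrak g_j$ and $j_i\geq1$ has charge at least $2j_i-2(j_i-j)=2j$.

We will conjugate $Q'_{(0)}$ to two different differentials.

### 3.3. Two lemmas

**Lemma 5.** *Let $T\in D$ be even and homogeneous of positive charge or positive $c$-degree. Then $T_{(0)}$ is locally nilpotent. Hence $\exp T_{(0)}$ is an automorphism of $D$ preserving every ideal.*

*Proof.* Fix $a\in D$. The $\Delta'$-weights occurring in $T_{(0)}^ra$ grow at most linearly in $r$. Its charge or $c$-degree grows at least linearly. So the number of creation modes of $\mathcal B$ in each of its monomials grows at least linearly.

These modes are fermionic, and therefore distinct. Their total $\Delta'$-weight thus grows at least quadratically, while all other factors have $\Delta'\ge0$. Hence $T_{(0)}^ra=0$ for large $r$. ∎

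**Lemma 6.** *Let $\mathfrak L=\bigoplus_{r\in\mathbb Z}\mathfrak L_r$ be a graded Lie superalgebra with $\mathfrak L_r=0$ for $r\gg0$, and with a second grading by ghost number. Let $X,X'$ be odd elements of ghost number $1$ with $[X,X]=[X',X']=0$. Suppose that:*

1. *$X$ and $X'$ have the same lowest component $d\in\mathfrak L_t$, where $t\in\{0,-1\}$;*
2. *$(X-X')_0\in[d,\mathfrak L]$;*
3. *$\operatorname{ad}d$ has no cohomology in ghost number $1$ and positive degree.*

*Then a finite product of automorphisms $\exp(\operatorname{ad}T)$ takes $X$ to $X'$, where each $T$ is even, of ghost number $0$, and homogeneous of positive degree.*

*Proof.* Let $Z$ be the lowest component of $X-X'$, of degree $r>t$. The lowest component of $[X+X',X-X']=0$ gives $[d,Z]=0$. By the hypotheses, $Z=[d,T]$ with $T$ of degree $r-t>0$. Then $\exp(\operatorname{ad}T)X-X'$ lies in degrees greater than $r$. Repeat. The process stops because the degrees are bounded above. ∎

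Recall that $D/\partial D$ is a Lie superalgebra under the $0$-th product, and that it acts on $D$ by zero modes.

### 3.4. Step 1: $Q'_{(0)}$ is conjugate to $Q_{(0)}$

We use the following result of Kac and Wakimoto [KW, Theorem 4.1 and its proof]. The complex $C$ has a $Q_{(0)}$-stable vertex subalgebra $C_-$ whose cohomology is concentrated in degree $0$. It is strongly generated by finitely many fields of positive $\Delta$-weight, which include all $\varphi^\alpha$ and $\Phi_z$.

Put $D_-=C_-\otimes F$. It contains $R$, its $\Delta$-weight spaces are finite-dimensional, and its $Q_{(0)}$-cohomology is concentrated in degree $0$. Let $d=Q_{(0)}$, and consider the finite-dimensional Lie superalgebra
$$\mathfrak L=\mathbb Cd\ltimes(D_-/\partial D_-)_{\Delta=1},$$
graded by charge.

Each monomial of $Q$ contains at most one field that contracts with $R$. So $Q_{(r)}R=0$ for $r\ge1$, and skew-symmetry gives
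$$0=Q'_{(0)}Q'=2dR+R_{(0)}R.$$
Thus $[d+R,d+R]=0$ in $\mathfrak L$.

Let $D_{-,r}$ be the part of $D_-$ of charge $r>0$. A vector killed by $\partial$ is central, and so has charge $0$, because the charge operator is a zero mode. Hence
$$0\to D_{-,r}\xrightarrow{\ \partial\ }D_{-,r}\to D_{-,r}/\partial D_{-,r}\to0$$
is exact. Since $H^1(D_-)=H^2(D_-)=0$, the last complex has $H^1=0$.

Lemma 6 now applies to $X=d+R$ and $X'=d$. By Lemma 5, we obtain an automorphism $\theta_1$ of $D$ with
$$\theta_1Q'_{(0)}\theta_1^{-1}=Q_{(0)}.$$
Moreover, $\theta_1-1$ strictly raises charge. Therefore
$$H(D,Q'_{(0)})\cong H_f(V)\otimes F.\tag{3}$$

### 3.5. Step 2: $Q'_{(0)}$ is conjugate to $(Q_0+K)_{(0)}$

The component of $Q'$ of lowest $c$-degree is $K=-\sum_ib_i\varphi^i$, of degree $-1$.

As a vector space, $G$ is the free supercommutative algebra on its creation modes. Write $G=\mathbb C\oplus G^+$, where $G^+$ is spanned by the nonconstant monomials. Then $D=C_0\oplus D^+$ with $D^+=C_0\otimes G^+$, and both summands are $\partial$-stable.

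The operator $K_{(0)}$ is the Koszul differential given on modes by $c^i\mapsto\pm\varphi^i$ and $\varphi_i\mapsto\pm b_i$. Reversing these substitutions defines an odd derivation $\kappa$ of the polynomial algebra, and $[K_{(0)},\kappa]$ is the polynomial degree. The map $\kappa$ commutes with $\partial$ and preserves $\Delta$ and $\Delta'$. So $K_{(0)}$ is acyclic on $G^+$, and on each $(\Delta,\Delta')$-component of $D^+/\partial D^+$.

Let $\mathfrak L\subset D/\partial D$ be the Lie subalgebra defined by $\Delta=1$ and $\Delta'\le1$, graded by $c$-degree. Its degrees are at most $\dim\mathfrak u+1$. It contains the square-zero elements $Q'$ and $Q_0+K$, both with lowest component $K$.

We check the remaining hypotheses of Lemma 6. Elements of positive $c$-degree lie in $D^+$, which gives hypothesis 3. The projection of $Q'$ to $C_0$ is $Q_0$, so $Q'-Q_0-K\in D^+$. The degree-$0$ component of this difference is $K$-closed in $\mathfrak L$, by the computation in the proof of Lemma 6. It is therefore $K$-exact, which gives hypothesis 2.

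Lemmas 5 and 6 yield an automorphism $\theta_2$ of $D$ with
$$\theta_2Q'_{(0)}\theta_2^{-1}=(Q_0+K)_{(0)}.$$
By the Künneth formula, the inclusion $C_0\subset D$ is a quasi-isomorphism for this differential. Hence
$$H(D,Q'_{(0)})\cong H_f^{\bar0}(V).\tag{4}$$

### 3.6. End of the proof

Both $\theta_1$ and $\theta_2$ preserve $\Delta$, ghost number and all ideals. So they descend to every quotient of $V^k(\mathfrak g)$, and (3) and (4) give the required compatible isomorphisms.

Suppose that $[f,\mathfrak g_{\bar1}]\ne0$, so $\mathfrak u\ne0$. If some $j_i\ge1$, let $\psi=b_i$ with $j_i$ maximal; then $c^i$ does not occur in $R$. Otherwise $R=0$, and we let $\psi$ be any $\Psi_i$. In both cases $\psi\in F$ and $Q'_{(0)}\psi=0$.

Under (3), the class of $\psi$ becomes $1\otimes\psi$ plus terms of higher charge. Every ideal of $H_f(V)\otimes F$ has the form $I\otimes F$. So this class generates the unit ideal.

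Under (4), the same class is represented by the projection of $\theta_2\psi$ to $C_0$. This vector is odd and has ghost number $0$. It also has $\Delta'\le1$, because $\theta_2$ does not raise $\Delta'$. The only such vectors in $C_0$ are the $y_{(-1)}\mathbf 1$ with $y\in\mathfrak g_{\bar1}$. ∎

## 4. Proof of Theorem 1

Return to $\mathfrak g=\mathfrak{osp}(1|2n)$, and put
$$\widetilde A=H_f^{\bar0}(L)\cong H_f(L)\otimes F,\qquad\widetilde U=H_f(L_k(\mathfrak{sp}_{2n}))\otimes\mathbf W_p.$$
By (R1) and the rationality of $\mathbf W_p$, the algebra $L$ is a finite direct sum of tensor products of simple modules for $L_k(\mathfrak{sp}_{2n})$ and $\mathbf W_p$. So $\widetilde U$ is a conformal subalgebra of $\widetilde A$, and a direct summand of it as a $\widetilde U$-module.

In particular, $\widetilde A\ne0$ exactly when $\widetilde U\ne0$. The first assertion now follows from (R2). Also by (R2), $\widetilde A$ has finite-dimensional weight spaces, with weights bounded below.

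Assume from now on that $f\in\mathbb O_k$.

**A rational subalgebra.** By exactness in (R2) and Theorem 4, $H_f(L)$ is a nonzero quotient of $W^k(\mathfrak g,f)$. Hence $\widetilde A$ has a unique maximal ideal, with simple quotient
$$A=W\otimes F.$$

Let $I_0$ be the kernel of $\widetilde U\to U:=W_1\otimes\mathbf W_p$. The ideal of $\widetilde A$ generated by $I_0$ is spanned by the vectors $a_{(r)}b$ with $a\in\widetilde A$ and $b\in I_0$. By skew-symmetry, a $\widetilde U$-linear projection $\widetilde A\to\widetilde U$ maps this ideal into $I_0$. The ideal is therefore proper, and it maps to zero in $A$.

Thus $A$ is a conformal extension of $U$, and hence of the strongly rational algebra $U'=W_1^{\mathbb Z}\otimes\mathbf W_p$.

**The lisse property.** Weak $U'$-modules are direct sums of simple ordinary modules, and each simple module is $C_2$-cofinite [ABD]. There are finitely many simple modules, and $A$ has finite-dimensional weight spaces. So $A$ has finite length over $U'$, and is lisse. Since
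$$A/C_2(A)=W/C_2(W)\otimes F/C_2(F)$$
and the last factor is nonzero, $W$ is lisse.

**Complete reducibility over $A$.** Applying (R5) to $W_1^{\mathbb Z}\subset W_1$ shows that the ordinary $W_1$-modules form a braided fusion category $\mathcal C_1$. Put $\mathcal C=\mathcal C_1\boxtimes\operatorname{Rep}\mathbf W_p$. By (R5) again, the category $\mathcal S$ of $A$-modules in $\mathcal C\boxtimes\mathrm{sVec}$ is a fusion category.

Let $M$ be a weak $A$-module, untwisted or twisted. It is a sum of simple graded $U'$-submodules $T$. The $A$-submodule generated by $T$ is spanned by the coefficients of a $U'$-intertwining operator on $A\times T$. The fusion rules of $U'$ are finite, so this submodule has finite length over $U'$. It is therefore an object of $\mathcal S$, and is semisimple.

Hence $M$ is a direct sum of simple ordinary $A$-modules, and there are finitely many of these up to isomorphism.

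**Removing the fermions.** Every weak $F$-module is the tensor product of its vacuum space with $F$. So $N\mapsto N\otimes F$ is an equivalence from untwisted weak $W$-modules to untwisted weak $A$-modules.

Likewise, taking vacuum spaces identifies twisted $A$-modules with twisted $W$-modules carrying a supercommuting action of the finite-dimensional Clifford algebra of zero modes. Adjoining such a Clifford action changes neither semisimplicity nor the set of simple objects up to parity shift. Thus all weak $W$-modules are completely reducible. Up to parity shift, their simple objects correspond bijectively to those of $A$.

It remains to compare the conformal structures. Give $F$ the standard conformal vector with $L_0^F=\Delta$, and put
$$\delta_r=L_r^U-L_r^W-L_r^F\qquad(r=0,-1).$$
The isomorphism of Theorem 4 preserves $\Delta$ and $\partial$. So, on any $A$-module, $\delta_0$ and $\delta_{-1}$ commute with the action of $A$. Consequently $\delta_0$ is a scalar on each simple $A$-module. Also $\delta_{-1}=[L_0^U,\delta_{-1}]=0$.

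A simple $W$-module occurs, up to parity, in an $L_0^F$-eigenspace of a simple $A$-module. On that eigenspace $L_0^W$ differs from $L_0^U$ by a constant. So the $W$-module is ordinary. ∎

## 5. Proof of Theorem 2

Keep the notation of §4, and put $Y_\lambda=\mathbf L_p(\lambda,0)$ and $Z_\nu=\mathbf L_p(0,\nu)$. Since $k\ne0$, we have $u\ge n+2$, $\epsilon_1\in P$, and $\sigma0\ne0$ in $P$. Since $p\ne2n-1$, we also have $\sigma0\neq0$ in $\Lambda_p$. So the $Y_\lambda$ are pairwise non-isomorphic.

By (R1), $\widetilde A=\bigoplus_\lambda H_f(L_k(\lambda))\otimes Y_\lambda$. Therefore
$$A=\bigoplus_{\lambda\in P}M_\lambda\otimes Y_\lambda,$$
where $M_\lambda$ is a quotient of $H_f(L_k(\lambda))$ and $M_0=W_1$. The summand indexed by $\lambda$ has parity $|\lambda|$.

We have $E=M_{\epsilon_1}\ne0$. This is clear for $f=0$. For $f\ne0$, the element $y$ of Theorem 4 lies in $L_k(\epsilon_1)\otimes Y_{\epsilon_1}$, and its class has nonzero image in $A$.

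Let $\Pi$ denote parity shift and $1$ a tensor unit. Frobenius reciprocity reads
$$\operatorname{Hom}_{\mathcal S}(\operatorname{Ind}T,\Pi^a\operatorname{Ind}T')=\operatorname{Hom}_{\mathcal C}(T,A_{\bar a}\boxtimes T').\tag{5}$$

**Lemma 7.** *For $X\in\mathcal C_1$ simple and $\nu\in\Lambda_p$, the object*
$$\operatorname{Ind}(X\otimes Z_\nu)=\bigoplus_{\lambda\in P}(M_\lambda\boxtimes X)\otimes\mathbf L_p(\lambda,\nu)\tag{6}$$
*is simple. The functor $X\mapsto\operatorname{Ind}(X\otimes1)$ is fully faithful.*

*Proof.* By (5), it suffices to show that $\mathbf L_p(\lambda,\nu)\cong Z_\nu$ with $|\lambda|$ even forces $\lambda=0$. The only alternative is $\lambda=\sigma0$ and $\nu=\sigma\nu$. In the odd case $s(\sigma\nu)=-s(\nu)$, so this is impossible. In the mixed case $|\sigma0|=u-2n$ is odd. ∎

**Lemma 8.** *The object $\operatorname{Ind}(1\otimes Y_{\epsilon_1})$ is simple.*

*Proof.* We first show that even vectors of $A$ commuting with $W_1$ have integral weight.

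Decompose $\mathbb C^{2n}=\bigoplus_d\mathbb C^d\otimes B_d$ under the $\mathfrak{sl}_2$-triple. For odd $d$, the multiplicity space $B_d$ is symplectic. Let $z\in\mathfrak{sp}_{2n}$ act by $\pm\frac12$ on complementary Lagrangians of these $B_d$, and by $0$ for even $d$. Then $z$ centralizes the triple, and $\exp2\pi i(z-x)=-1$ in $\mathrm{Sp}_{2n}$.

Checking on generators, we see that $\exp2\pi i(\Delta+z)$ acts on $L\otimes\Phi(\mathfrak a_{1/2})\otimes\mathrm{Gh}(\mathfrak a)$ as the parity operator of the factor $L$. So it acts on $A$ as the parity operator. The action of $z$ is the zero mode of a weight-one field of $W^k(\mathfrak{sp}_{2n},f)$ [KRW]. It therefore kills every vector commuting with $W_1$, which proves the claim.

By self-duality and (5),
$$\operatorname{End}\operatorname{Ind}(1\otimes Y_{\epsilon_1})=\operatorname{Hom}_{\mathcal C}\big(1\otimes(Y_{\epsilon_1}\boxtimes Y_{\epsilon_1}),A_{\bar0}\big).$$
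By (2), $Y_{\epsilon_1}\boxtimes Y_{\epsilon_1}$ is the sum of $Y_0$ and those of $Y_{2\epsilon_1}$, $Y_{\epsilon_1+\epsilon_2}$ whose labels lie in $P$. By (1), the last two have weights congruent to $(n+1)w/u$ and $nw/u$ modulo $\mathbb Z$. Neither is an integer, since $u\ge n+2$ and $\gcd(u,w)=1$. So only $Y_0$ contributes, and the endomorphism space is one-dimensional. ∎

**Part (a).** For $X\in\mathcal C_1$, equation (5) gives
$$\operatorname{Hom}_{\mathcal S}\big(\operatorname{Ind}(X\otimes1),\Pi^{|\lambda|}\operatorname{Ind}(1\otimes Y_\lambda)\big)=\operatorname{Hom}(X,M_\lambda).\tag{7}$$
Since $E\ne0$, Lemmas 7 and 8 show that $E$ is simple and that
$$\Pi\operatorname{Ind}(1\otimes Y_{\epsilon_1})\cong\operatorname{Ind}(E\otimes1).$$

Adding boxes one at a time in (2) shows that $Y_\lambda$ is a summand of $Y_{\epsilon_1}^{\boxtimes|\lambda|}$. Hence $\Pi^{|\lambda|}\operatorname{Ind}(1\otimes Y_\lambda)$ is a summand of $\operatorname{Ind}(E^{\boxtimes|\lambda|}\otimes1)$. By full faithfulness, it is induced from a summand of $E^{\boxtimes|\lambda|}$. By (7), that summand is $M_\lambda$:
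$$\Pi^{|\lambda|}\operatorname{Ind}(1\otimes Y_\lambda)\cong\operatorname{Ind}(M_\lambda\otimes1).\tag{8}$$

In particular, $M_\lambda\ne0$. Since $Y_{\sigma0}\cong Z_{\sigma0}$, we have $Y_{\sigma0}\boxtimes Y_{\sigma0}\cong\mathbf L_p(\sigma0,\sigma0)\cong1$. Then (8) and full faithfulness give $J\boxtimes J\cong1$.

**Part (b).** Up to parity, every simple object of $\mathcal S$ is a summand of some $\operatorname{Ind}(X'\otimes\mathbf L_p(\lambda,\nu))$. By (2) and (8), this object is isomorphic up to parity to $\operatorname{Ind}((X'\boxtimes M_\lambda)\otimes Z_\nu)$. So, by Lemma 7, the objects (6) exhaust the simple objects up to parity.

By (5), (6) and the identifications in (R4), the pairs $(X,\nu)$ and $(X',\nu')$ give the same object up to parity exactly when they are equal or $(X',\nu')=(J\boxtimes X,\sigma\nu)$.

An induced object $\operatorname{Ind}T$ is untwisted exactly when the double braiding of $A$ with $T$ is the identity. It is twisted exactly when this double braiding is the parity operator of $A$. Necessity follows by restricting the conditions in (R5) along $T\to A\boxtimes T$. Sufficiency follows from the hexagon axiom and the commutativity of $A$.

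By (1) and (2), the double braiding of $Y_\lambda$ with $Z_\nu$ is
$$e^{-2\pi i\lambda\cdot\nu}=s(\nu)^{|\lambda|}.$$
Taking $\lambda=\epsilon_1$ shows that (6) can be untwisted or twisted only if $X\in\mathcal X$.

Conversely, let $X\in\mathcal X$. Since $M_\lambda$ is a summand of $E^{\boxtimes|\lambda|}$, its double braiding with $X$ is $s(X)^{|\lambda|}$. So (6) is untwisted if $s(X)s(\nu)=1$, and twisted otherwise.

Define $N(X,\nu)$ by removing the fermions from (6), as in §4. This proves (b).

**Part (c).** Induction is monoidal. So, by (2), the stated formula holds for the $A$-modules (6).

We showed in §4 that $L_{-1}^U=L_{-1}^W+L_{-1}^F$. Hence the two conformal vectors of $A$ define the same intertwining operators.

Let $\mathcal Y$ be an intertwining operator among untwisted modules $N_i\otimes F$. Each $\mathcal Y(a\otimes\mathbf 1,t)$ supercommutes with the modes of $F$, and so preserves vacuum spaces. It follows that $\mathcal Y$ is the tensor product of a unique $W$-intertwining operator with the vertex operator of $F$. Conversely, every such tensor product is an $A$-intertwining operator. So the fusion rules of $W$ and $A$ agree. ∎

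## 6. Proof of Theorem 3

Here $W_1=\mathbf W_q$, and $H_f(L_k(\lambda))=\mathbf L_q(\lambda,0)$ is simple. Its quotient $M_\lambda$ is nonzero, so $M_\lambda=\mathbf L_q(\lambda,0)$. Thus $\widetilde A=A$. This proves the simplicity of $H_f(L)$ and the decomposition.

It remains to determine $\mathcal X$. Let $X=\mathbf L_q(\lambda,\mu)$ and $l=\lambda+\rho$. Then $0<l_n<\dots<l_1<u$. By (1), the double braiding with $E$ acts on the summand $\mathbf L_q(\lambda\pm\epsilon_i,\mu)$ of $E\boxtimes X$, up to a sign, by
$$\exp\big(\pi i\,w(\pm l_i-n)/u\big).$$
So $X\in\mathcal X$ forces
$$\lambda+\epsilon_i\in P\ \Longrightarrow\ l_i=n,\qquad\qquad\lambda-\epsilon_i\in P\ \Longrightarrow\ l_i=u-n.$$

Suppose $\lambda\ne0$. By the second condition, $\lambda$ has exactly one removable box. So it is a rectangle with $i$ rows of length $u-2n+i-1$, for some $i$.

* In the mixed case, $\lambda_1\le u-2n$ forces $i=1$.
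* In the odd case, $i<n$ would give $\lambda+\epsilon_{i+1}\in P$ with $l_{i+1}=n-i\neq n$. So $i=n$.

In both cases $\lambda=\sigma0$, and $X\cong\mathbf L_q(0,\sigma\mu)$.

Conversely, the double braiding of $\mathbf L_q(0,\mu)$ with $E$ is $s(\mu)$. These modules are pairwise non-isomorphic, because $\sigma0\ne0$ in $P$. Hence $\mathcal X$ is identified with $\Lambda_q$, and $J\boxtimes-$ acts on it as $\sigma$. The remaining statements follow from Theorem 2 and (2). ∎

**Remark.** For $k\in\mathbb Z_{>0}$ and $f=0$, the same computation with the weights of the $L_k(\lambda)$ gives $\mathcal X=\{W_1,J\}$. The simple modules are then indexed by $\Lambda_{2k+2n+1}$. For $n=1$, putting $r=2\nu+1$ recovers the modules $M_r$, $1\le r\le2k+2$, of [CFK], which are untwisted exactly when $r$ is odd.
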